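\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ds}{\mathsf{D}^{*}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\bsep}{\beta_{\operatorname{sep}}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Conj}[Lemma]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title[Generating invariants]{Generating invariants for finite $p$-groups:\\
a non-abelian Olson theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite group $G$ let $\beta(G)$ be the least $d$ such that the invariants
of every representation of $G$ in characteristic zero are generated in degree at
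most $d$. Olson's theorem computes $\beta(G)$ for abelian $p$-groups. We prove an
inequality for all finite $p$-groups which contains it. If $G$ has order $p^n$,
exponent $e$ and class $c$, we obtain
$\max\{e,\,1+(p-1)n\}\le\beta(G)\le 1+c\,\varphi(e)\,n$. Thus Noether's bound
$|G|$ can be replaced by $e(\log_p|G|)^2$. The inequality gives the exact value
of $\beta(G)$ for a large family of non-abelian groups, and a bound linear in $p$
for the Heisenberg group. We prove a similar estimate for all groups whose
commutator subgroup is a $p$-group. We also confirm the conjecture of Elmer and
Kohls on the groups whose zero-separating invariants need degree $|G|$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\kk$ an algebraically closed field, of
characteristic zero unless we say otherwise. A $G$-module is a finite dimensional
representation $V$ of $G$ over $\kk$. We write $\kk[V]$ for its graded ring of
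polynomial functions, $\kk[V]^G$ for the subring of invariants, and $I_{G,V}$ for
the Hilbert ideal, which is generated in $\kk[V]$ by the homogeneous invariants of
positive degree. The \emph{Noether number} $\beta(G)$ is the least $d$ such that,
for every $V$, the invariants of degree at most $d$ generate $\kk[V]^G$. If we ask
only that they separate the orbits, we get the number $\bsep(G)$. If we ask only
that they separate every nonzero vector from zero, we get the number $\sigma(G)$
studied by Cziszter and Domokos \cite{CD13} and by Elmer and Kohls \cite{EK}. One
has
\[
\sigma(G)\le\bsep(G)\le\beta(G)\le|G|,
\]
where the last inequality is Noether's \cite{Noether}.

Elmer and Kohls show that a $p$-group has $\sigma(G)=|G|$ in characteristic $p$,
so nothing better than the group order can be expected there. In characteristic
zero, abelian groups behave very differently. Write $C_m$ for a cyclic group of
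order $m$. For an abelian $p$-group $Z\cong C_{q_1}\times\dots\times C_{q_s}$ put
\[
\Ds(Z):=1+(q_1-1)+\dots+(q_s-1).
\]

\begin{Prop}[Olson; van Emde Boas and Kruyswijk]\label{abelian}
Let $A$ be a finite abelian group. Then $\beta(A)\le\exp(A)(1+\ln|A|)$. If $A$ is
a $p$-group, then $\beta(A)=\Ds(A)$.
\end{Prop}

\begin{proof}
By \cite{Schmid}, $\beta(A)$ is the Davenport constant of $A$. For that constant
the first statement is in \cite{EBK} (see also \cite{AGP}) and the second in
\cite{Olson}.
\end{proof}

Our motivating question is whether anything like this survives without
commutativity. The upper bounds we know of in the literature rest mainly on
Schmid's inequality $\beta(G)\le\beta(N)\beta(G/N)$ for a normal subgroup $N$, and
on its refinements \cite{CD14}. These lose a factor at each step. For a $p$-group
of derived length $t$, Schmid's inequality gives $(\exp(G)(1+\ln|G|))^t$, and $t$
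is unbounded. Heged\H us, Mar\'oti and Pyber \cite{HMP} prove
$\beta(G)\le|C|^{0.2}|G|^{0.8}$ for nilpotent $G$, where $C$ is a largest
characteristic cyclic subgroup. Cziszter \cite{Cz} classifies the $p$-groups with
$\beta(G)\ge|G|/p$; the critical step is the bound $\beta(G)<p^2$ for the
Heisenberg group of order $p^3$, $p\ge5$. Exact values are known for few
non-abelian groups, see \cite{CDS}.

We answer the question for all $p$-groups. An \emph{$N_p$-series of length}
$\ell\ge1$ in a finite $p$-group $G$ is a chain of subgroups
$G=G_1\supseteq G_2\supseteq\cdots$, with $G_i=1$ for $i>\ell$, such that
\[
[G_i,G_j]\subseteq G_{i+j}\qquad\text{and}\qquad x^p\in G_{pi}\ \text{ for all }x\in G_i .
\]
Its terms are normal and its factors are elementary abelian. The standard example
is the \emph{Jennings series}
\begin{equation}\label{jennings}
G_m=\prod_{ip^s\ge m}\gamma_i(G)^{p^s},
\end{equation}
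where $\gamma_i(G)$ is the lower central series; see \cite[Section 11.1]{DDMS}.
The main result of Section \ref{SecP} is:

\begin{Theorem}\label{main}
Let $G$ be a finite $p$-group, $(G_i)$ an $N_p$-series of length $\ell$ in $G$,
and $Z$ a central subgroup of $G$. Then
\[
\beta(G)\le \Ds(Z)+(p-1)\sum_{i=1}^{\ell}\log_p[G:G_{i+1}Z].
\]
\end{Theorem}

For abelian $G$ we may take $Z=G$, and we recover Olson's upper bound. In general
we get the following, where $\varphi$ is Euler's function.

\begin{Corollary}\label{polylog}
Let $G$ be a group of order $p^n>1$, exponent $e$ and nilpotency class $c$. Then
\[
\max\{e,\ 1+(p-1)n\}\ \le\ \beta(G)\ \le\ 1+c\,\varphi(e)\,n\ \le\ e\,n^2 .
\]
\end{Corollary}

So the Noether number of a $p$-group equals its exponent up to a factor
$(\log_p|G|)^2$, and always lies between $L$ and $L^3$ for $L=\max\{e,n\}$. For
groups of exponent $p$ it is determined up to the factor $c$. For the Heisenberg
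group, Theorem \ref{main} gives $\beta(G)\le 5p-4$.

In Section \ref{SecRel} we show that Theorem \ref{main} is an equality for many
non-abelian groups.

\begin{Theorem}\label{exact}
Let $G$ be a $p$-group of exponent $q\ge p^2$. Suppose that the commutator
subgroup $G'$ is central, $G'\cong C_p^{\,b}$ and $G/G'\cong C_q^{\,a}$. Then
\[
\beta(G)=1+a(q-1)+b(p-1).
\]
\end{Theorem}

This applies to at least $p^{n^3/54-O(n^2)}$ groups of order $p^n$ (Example
\ref{many}). In the same section we extend the other half of Proposition
\ref{abelian}.

\begin{Theorem}\label{commutator}
Let $G\ne1$ be a finite group whose commutator subgroup is a $p$-group, and
suppose its Sylow $p$-subgroup has class at most $c$, where $c\ge1$. Then
\[
\beta(G)\le\big\lceil\, 2c\,\exp(G)\ln|G|\,\big\rceil .
\]
In particular $\beta(G)\le2\exp(G)(\log_2|G|)^2$.
\end{Theorem}

All these upper bounds hold a fortiori for $\sigma(G)$ and $\bsep(G)$. In Section
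\ref{SecSigma} we show that a factor growing with $|G|$ is needed even for
$\sigma(G)$. We also settle \cite[Conjecture 4.9]{EK}, by a short argument which is
independent of the rest of the paper.

\begin{Theorem}\label{modular}
Suppose the characteristic $p$ of $\kk$ divides $|G|$, and let $P$ be a Sylow
$p$-subgroup of $G$. Then $\sigma(G)=|G|$ if and only if $P$ is normal and $G/P$
is cyclic.
\end{Theorem}

Let us indicate the method and its sources. Olson computes modulo $p$ in the group
ring of the character group, which has no direct substitute for non-abelian $G$.
We work in the rational group algebra of $G^d$ instead, with the element
\[
T=\frac1{|G|}\sum_{g\in G}(1-g)\otimes\dots\otimes(1-g).
\]
If $1-T$ is invertible, then $\beta(G)\le d$. Averaged products of differences
also underlie Fogarty's proof of Noether's bound \cite{Fogarty}, where they vanish
exactly. Our observation is that it suffices for $T$ to be $p$-adically small.
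This happens as soon as the $d$ factors $1-g$ outweigh the denominator $|G|$. To
measure size we use a filtration of the kind introduced by Jennings
\cite{Jennings} and Lazard \cite{Lazard}. The sharp form of the estimate uses
Weisman's congruence \cite{Weisman} and power sums as in the Chevalley--Warning
theorem; see \cite{Gryn} for these tools in the abelian setting. Dimitrov
\cite{Dimitrov} has bounded an ordered Davenport constant of a $p$-group by the
Loewy length of $\mathbb F_pG$. That length does not bound $\beta(G)$: for the
quaternion group it is $5$, while $\beta(G)=6$.

Our argument treats one prime at a time, and we do not obtain a bound of this
strength for arbitrary finite groups. That is left as Conjecture \ref{conj}.

\section{The $\beta$-number for $p$-groups}\label{SecP}

In this section we prove Theorem \ref{main}. The first two propositions are stated
in the greater generality needed in Section \ref{SecRel}. We regard $\Qb$ as a
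subfield of $\kk$.

Let $G$ be a finite group and $d\ge1$. For $g\in G$, let $g^{(i)}\in G^d$ have
entry $g$ in place $i$ and $1$ elsewhere. For $I\subseteq\{1,\dots,d\}$ put
\[
\tau_I:=\frac1{|G|}\sum_{g\in G}\ \prod_{i\in I}g^{(i)}\ \in\ \Qb[G^d],
\]
and let $\RR_d$ be the right ideal generated by the $\tau_I$ with
$I\ne\emptyset$. Multiplying out, we see that
\begin{equation}\label{basic}
\frac1{|G|}\sum_{g\in G}\ \prod_{i=1}^d\big(1-u_ig^{(i)}\big)\ \in\ 1+\RR_d
\qquad\text{for all }u_1,\dots,u_d\in\Qb .
\end{equation}

\begin{Prop}\label{criterion}
If $1\in\RR_d$, then $\kk[V]_d\subseteq I_{G,V}$ for every $G$-module $V$, and
$\beta(G)\le d$.
\end{Prop}

\begin{proof}
The group $G^d$ acts on $(V^*)^{\otimes d}$, and multiplication is a surjection
$\mu:(V^*)^{\otimes d}\to\kk[V]_d$. For $I\ne\emptyset$ we have
\[
\mu\big(\tau_I(f_1\otimes\dots\otimes f_d)\big)
=\Big(\frac1{|G|}\sum_{g\in G}g\cdot\prod_{i\in I}f_i\Big)\prod_{i\notin I}f_i\ \in\ I_{G,V}.
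\]
If $1\in\RR_d$, the images of these $\tau_I$ span $(V^*)^{\otimes d}$, which gives
the first claim. A homogeneous invariant of degree greater than $d$ therefore lies
in $\kk[V]^G_+\,\kk[V]_+$, where $+$ denotes the part of positive degree.
Averaging over $G$ shows that it lies in $(\kk[V]^G_+)^2$, so it is not needed as
a generator.
\end{proof}

Given a prime $p$ and $\ell\ge1$, we put $M:=(p-1)\ell$. We fix a valuation
$v:\Qb\to\mathbb R\cup\{\infty\}$ lying over $p$, normalised by $v(p)=M$.

\begin{Prop}\label{norm}
Let $H$ be a finite group and $P$ a normal $p$-subgroup. Let $(P_i)$ be an
$N_p$-series of length $\ell$ in $P$ whose terms are normal in $H$. Then there is
a function $w:\Qb[H]\to\mathbb R\cup\{\infty\}$, finite on nonzero elements, such
that for all $a,b\in\Qb[H]$ and $u\in\Qb$:
\begin{enumerate}
\item[(a)] $w(a+b)\ge\min\{w(a),w(b)\}$ and $w(ua)=v(u)+w(a)$;
\item[(b)] $w(ab)\ge w(a)+w(b)$;
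\item[(c)] $w(h)\ge0$ for $h\in H$, and $w(x-1)\ge i$ for $x\in P_i$.
\end{enumerate}
Moreover, if $w(a)>0$, then $1-a$ is invertible.
\end{Prop}

\begin{proof}
Choose $x_1,\dots,x_n\in P$ and weights $1\le j_1\le\dots\le j_n\le\ell$ so that
the $x_k$ of weight $i$ lie in $P_i$ and form a basis of $P_i/P_{i+1}$. Each
element of $P$ is uniquely $x_1^{a_1}\cdots x_n^{a_n}$ with $0\le a_k<p$. Put
$X_k:=x_k-1$. By the binomial theorem the products
\[
X^\alpha:=X_1^{\alpha_1}\cdots X_n^{\alpha_n},\qquad 0\le\alpha_k<p,
\]
form a basis of $\Lambda:=\Z_{(p)}[P]$ over $\Z_{(p)}$. Write
$\wt(\alpha):=\sum_kj_k\alpha_k$.

For $m\ge0$ let $W_m$ be the $\Z_{(p)}$-span of the elements $p^sX^\alpha$ with
$s\ge0$ and $Ms+\wt(\alpha)\ge m$. Let $F_m$ be the $\Z_{(p)}$-span of all products
\begin{equation}\label{span}
p^s(h_1-1)\cdots(h_r-1),\qquad s,r\ge0,\quad h_k\in P_{i_k},\quad Ms+i_1+\dots+i_r\ge m .
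\end{equation}
Clearly $W_m\subseteq F_m$, $F_0=\Lambda$ and $F_mF_{m'}\subseteq F_{m+m'}$, and
each $F_m$ is stable under conjugation by $H$. We claim that $F_m=W_m$.

Consider the graded $\mathbb F_p$-algebra $\gr\Lambda=\bigoplus_m F_m/F_{m+1}$.
Let $\pi$ be the class of $p$ in degree $M$, and $\xi_k$ the class of $X_k$ in
degree $j_k$. Since
\[
hh'-1=(h-1)+(h'-1)+(h-1)(h'-1),
\]
the map $h\mapsto h-1$ induces a homomorphism $P_i/P_{i+1}\to F_i/F_{i+1}$. So for
$h\in P_i$ the class of $h-1$ in degree $i$ is a linear combination of the $\xi_k$
of weight $i$. Hence $\gr\Lambda$ is generated by the central element $\pi$ and
the $\xi_k$. We now use the identities
\[
X_kX_l-X_lX_k=x_lx_k\big([x_k,x_l]-1\big),\qquad
X_k^p=(x_k^p-1)-\sum_{s=1}^{p-1}\binom ps X_k^s .
\]
As $[x_k,x_l]\in P_{j_k+j_l}$, the first shows that $\xi_k\xi_l-\xi_l\xi_k$ is a
linear combination of the $\xi$'s. In the second, $x_k^p\in P_{pj_k}$, and the
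term with index $s$ lies in $F_{M+sj_k}$. Since $j_k\le\ell$, we have
$M+sj_k\ge pj_k$, with strict inequality for $s\ge2$. So $\xi_k^p$ is a linear
combination of the $\xi$'s and $\pi\xi_k$.

Thus, modulo words with fewer letters $\xi$, we may interchange adjacent letters in
a word and discard any word containing some $\xi_k^p$. By induction on the number
of letters, $\gr\Lambda$ is spanned by the elements
$\pi^s\xi_1^{\alpha_1}\cdots\xi_n^{\alpha_n}$ with $0\le\alpha_k<p$. This says
$F_m=W_m+F_{m+1}$ for all $m$, whence $F_m=W_m+F_{m'}$ for all $m'\ge m$. In a
nonzero product \eqref{span} all $i_k\le\ell$, and the augmentation ideal of
$\mathbb F_p[P]$ is nilpotent. So for large $m'$ we have
$F_{m'}\subseteq p^m\Lambda\subseteq W_m$. The claim follows.

Let $t$ run through a transversal of $P$ in $H$ which contains $1$. The elements
$X^\alpha t$ form a basis of $\Qb[H]$, and we define
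\[
w\Big(\sum_{\alpha,t}c_{\alpha,t}X^\alpha t\Big):=\min_{\alpha,t}\big(v(c_{\alpha,t})+\wt(\alpha)\big).
\]
Then (a) is clear. Since $F_mP=F_m=W_m$, we have $w\ge m$ on $F_mh$ for every
$h\in H$. This gives (c). It also gives (b) for basis elements, because
\[
X^\alpha t\cdot X^{\alpha'}t'=X^\alpha\,(tX^{\alpha'}t^{-1})\,tt'\ \in\ F_{\wt(\alpha)+\wt(\alpha')}\,tt'.
\]
The general case of (b) follows by expanding and using (a).

Finally let $w(a)>0$. If $(1-a)b=0$ with $b\ne0$, then $w(b)=w(ab)>w(b)$, which is
absurd. In a finite dimensional algebra this implies that $1-a$ is invertible.
\end{proof}

For the rest of the section, $G$ is a $p$-group with an $N_p$-series $(G_i)$ of
length $\ell$. The direct powers of the $G_i$ form an $N_p$-series of length
$\ell$ in $G^d$. We let $w$ be the function given by Proposition \ref{norm} for
$H=P=G^d$.

\begin{Lemma}\label{average}
Let $y_k\in G_{j_k}$ for $k=1,\dots,r$, where $1\le j_k\le\ell$. For
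$a\in\{0,\dots,p-1\}^r$ put $t_a:=y_1^{a_1}\cdots y_r^{a_r}$, and for
$J\subseteq\{1,\dots,d\}$ put
\[
U_J:=\frac1{p^r}\sum_a\ \prod_{i\in J}\big(1-t_a^{(i)}\big).
\]
Then $w(U_J)\ge|J|-(p-1)\sum_{k=1}^r(\ell+1-j_k)$.
\end{Lemma}

\begin{proof}
Write $Y^\alpha:=(y_1-1)^{\alpha_1}\cdots(y_r-1)^{\alpha_r}$ for
$\alpha\in\{0,\dots,p-1\}^r$. Then
\[
t_a-1=\sum_{\alpha\ne0}\binom{a_1}{\alpha_1}\cdots\binom{a_r}{\alpha_r}Y^\alpha .
\]
So $\pm U_J$ is the sum, over all families $(\alpha^i)_{i\in J}$ of nonzero
multi-indices, of the terms
\begin{equation}\label{term}
c_1\cdots c_r\prod_{i\in J}\big(Y^{\alpha^i}\big)^{(i)},\qquad\text{where }\
c_k:=\frac1p\sum_{m=0}^{p-1}\ \prod_{i\in J}\binom m{\alpha^i_k}.
\end{equation}
Fix such a family and put $s_k:=\sum_{i\in J}\alpha^i_k$, so that
$\sum_ks_k\ge|J|$. By Proposition \ref{norm}, the value of $w$ on \eqref{term} is
at least $\sum_k(v(c_k)+j_ks_k)$. It is therefore enough to show that
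\[
v(c_k)+j_ks_k\ \ge\ s_k-(p-1)(\ell+1-j_k)\qquad\text{for each }k.
\]
Suppose $s_k<p-1$. The product of binomial coefficients in $c_k$ is a polynomial
in $m$ of degree $s_k$ with coefficients in $\Z_{(p)}$. As
$\sum_{m=0}^{p-1}m^s\equiv0\pmod p$ for $0\le s<p-1$, we get $v(c_k)\ge0$, and the
inequality holds. Suppose $s_k\ge p-1$. Then $j_ks_k\ge s_k+(p-1)(j_k-1)$, and
trivially $v(c_k)\ge-(p-1)\ell$. Adding these gives the inequality again.
\end{proof}

The central subgroup will be handled by the next lemma, which is a form of
Weisman's congruence \cite{Weisman}. We include the short proof.

\begin{Lemma}\label{weisman}
Let $C$ be an abelian $p$-group with $\varphi(\exp(C))\le M$, and let
$\mathfrak a$ be the augmentation ideal of $\Z[C]$. Then every coefficient $c$ of
an element of $\mathfrak a^m$ satisfies $v(c)\ge m+1-\Ds(C)$.
\end{Lemma}

\begin{proof}
First let $C=\langle x\rangle$ have order $q>1$. Put $R:=\Z[C]$, $u:=x-1$,
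$q':=q/p$, $f:=\varphi(q)=q-q'$ and $\mathfrak b:=(x^{q'}-1)R$. We have
$u^{q'}\in pR+\mathfrak b$, and so also $u^f\in pR+\mathfrak b$, as $f\ge q'$.
Modulo $p$, the element $u^f$ equals the $q$th cyclotomic polynomial in $x$, which
annihilates $\mathfrak b$. Hence $u^f\mathfrak b\subseteq p\mathfrak b$. Induction
on $s$ now gives
\[
u^{q'+sf}\in p^{s+1}R+p^s\mathfrak b\subseteq p^sR\qquad(s\ge0).
\]
So $u^m\in p^sR$ for $s:=\max\{0,\lfloor(m-q')/f\rfloor\}$, and this $s$ satisfies
$sM\ge sf\ge m-(q-1)$.

In general, write $C$ as a direct product of non-trivial cyclic groups
$\langle x_k\rangle$. The ideal $\mathfrak a^m$ is generated by the products
$\prod_k(x_k-1)^{m_k}$ with $\sum_km_k=m$. Apply the cyclic case to each factor.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put
\[
B:=(p-1)\sum_{i=1}^{\ell}\log_p[G:G_{i+1}Z],\qquad d:=\Ds(Z)+B .
\]
By Proposition \ref{criterion} it suffices to show $1\in\RR_d$.

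Choose $y_1,\dots,y_r\in G$ and weights $j_1\le\dots\le j_r$ so that the $y_k$ of
weight $i$ lie in $G_i$ and form a basis of $G_iZ/G_{i+1}Z$. The elements $t_a$ of
Lemma \ref{average} then form a transversal of $Z$ in $G$. Exactly
$\log_p[G:G_{i+1}Z]$ of the weights are at most $i$, so
$B=(p-1)\sum_k(\ell+1-j_k)$. Hence
\begin{equation}\label{est1}
w(U_J)\ge|J|-B\qquad\text{for all }J\subseteq\{1,\dots,d\}.
\end{equation}

Let $T:=|G|^{-1}\sum_{g\in G}\prod_{i=1}^d(1-g^{(i)})$. By \eqref{basic} we have
$1-T\in\RR_d$. Let $\widehat Z$ be the character group of $Z$. For
$\lambda=(\lambda_1,\dots,\lambda_d)\in\widehat Z^d$ let $\epsilon_\lambda$ be the
primitive idempotent of $\Qb[Z^d]$ with
$z^{(i)}\epsilon_\lambda=\lambda_i(z)\epsilon_\lambda$ for all $z\in Z$ and all
$i$. These idempotents are central in $\Qb[G^d]$ and have sum $1$. For $g=zt_a$,
\[
\big(1-g^{(i)}\big)\epsilon_\lambda
=\Big(\big(1-\lambda_i(z)\big)+\lambda_i(z)\big(1-t_a^{(i)}\big)\Big)\epsilon_\lambda .
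\]
Multiplying over $i$ and averaging over $z$ and $a$, we obtain
$T\epsilon_\lambda=T_\lambda\epsilon_\lambda$, where
\[
T_\lambda:=\sum_{J\subseteq\{1,\dots,d\}}c_JU_J,\qquad
c_J:=\frac1{|Z|}\sum_{z\in Z}\ \prod_{i\notin J}\big(1-\lambda_i(z)\big)\prod_{i\in J}\lambda_i(z).
\]
By orthogonality of characters, $c_J$ is the coefficient of the trivial character
in $\prod_{i\notin J}(1-\lambda_i)\prod_{i\in J}\lambda_i\in\Z[\widehat Z]$. This
element lies in the $(d-|J|)$th power of the augmentation ideal.

If $z\in Z$ has order $q>1$, then $1\ne z^{q/p}\in G_{q/p}$, so $\ell\ge q/p$ and
$M\ge\varphi(q)$. Thus Lemma \ref{weisman} applies to $\widehat Z\cong Z$ and gives
\begin{equation}\label{est2}
v(c_J)\ge d-|J|+1-\Ds(Z).
\end{equation}
Adding \eqref{est1} and \eqref{est2}, we find
$w(T_\lambda)\ge d+1-\Ds(Z)-B=1$. So $1-T_\lambda$ is invertible by Proposition
\ref{norm}. As $\epsilon_\lambda$ is central,
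\[
\epsilon_\lambda=(1-T)\,\epsilon_\lambda\,(1-T_\lambda)^{-1}\in\RR_d .
\]
Summing over $\lambda$ gives $1\in\RR_d$.
\end{proof}

\section{Relative results for the $\beta$-number}\label{SecRel}

Here we combine Theorem \ref{main} with known lower bounds, and then pass from a
$p$-group to its extensions by abelian groups. We use the following facts.

\begin{Prop}[Schmid; Cziszter and Domokos]\label{relative}
Let $G$ be a finite group, $H$ a subgroup and $N$ a normal subgroup. Then
$\beta(H)\le\beta(G)$ and
\[
\beta(N)+\beta(G/N)-1\ \le\ \beta(G)\ \le\ \beta(N)\,\beta(G/N).
\]
Moreover $\beta(C_m)=m$.
\end{Prop}

\begin{proof}
The lower bound in the display is \cite[Theorem 1.2]{CD19}. The other statements
are in \cite{Schmid}.
\end{proof}

By induction, if $G$ has a subnormal series with cyclic factors of orders
$m_1,\dots,m_s$, then
\begin{equation}\label{lower}
\beta(G)\ge1+(m_1-1)+\dots+(m_s-1).
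\end{equation}

\begin{proof}[Proof of Corollary \ref{polylog}]
The group $G$ has a cyclic subgroup of order $e$ and a composition series with $n$
factors of order $p$. This gives the lower bound. If $ip^s>ce/p$, then $i>c$ or
$p^s\ge e$, so $\gamma_i(G)^{p^s}=1$. Hence the Jennings series \eqref{jennings}
is an $N_p$-series of length $\ell=ce/p$. Theorem \ref{main} with $Z=1$ gives
\[
\beta(G)\le1+(p-1)\ell n=1+c\,\varphi(e)\,n .
\]
The last inequality of the corollary follows from $\varphi(e)<e$ and $c\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exact}]
The lower bound is \eqref{lower}. For the upper bound, let $x_1,\dots,x_a$ lift a
basis of $G/G'$, and put $Z:=\langle x_1^p,\dots,x_a^p\rangle G'$. Since
$[x^p,y]=[x,y]^p=1$ for all $x,y\in G$, the subgroup $Z$ is central, and its index
is $p^a$. The elements $x_k^p$ have order dividing $q/p$ and map to a basis of
$Z/G'\cong C_{q/p}^{\,a}$. So $Z\cong C_{q/p}^{\,a}\times C_p^{\,b}$.

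We have $G^q=1$, $\gamma_2(G)^p=\gamma_3(G)=1$ and $q/p\ge2$. Therefore the
Jennings series \eqref{jennings} is an $N_p$-series of length $q/p$. Theorem
\ref{main} yields
\[
\beta(G)\le 1+a\Big(\frac qp-1\Big)+b(p-1)+(p-1)\,\frac qp\,a=1+a(q-1)+b(p-1).\qedhere
\]
\end{proof}

For Theorem \ref{commutator} we need the greedy covering argument behind the first
part of Proposition \ref{abelian} (see \cite{EBK,AGP}), in a version which covers
each element many times.

\begin{Lemma}\label{cover}
Let $A$ be a finite abelian group of exponent $m$, with characters
$\chi_1,\dots,\chi_d$, where $d\ge1$. Let $K\ge0$ and suppose
$d\ge2m(K\ln2+\ln|A|)$. Then there are $m$th roots of unity $u_1,\dots,u_d$ such
that each $a\in A$ satisfies $u_i\chi_i(a)=1$ for more than $K$ indices $i$.
\end{Lemma}

\begin{proof}
Give each element of $A$ mass $1$. At step $i$ choose $u_i$ so that the set
$\{a\mid u_i\chi_i(a)=1\}$ carries at least a fraction $1/m$ of the current total
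mass, and halve the mass of each of its elements. After $d$ steps the total mass is
at most $|A|(1-\frac1{2m})^d<2^{-K}$. So each element has been halved more than
$K$ times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{commutator}]
The Sylow $p$-subgroup $P$ contains $G'$, so it is normal. By the
Schur--Zassenhaus theorem, $G=P\rtimes A$ with $A$ abelian of order prime to $p$.
Write $|P|=p^n$, $e:=\exp(P)$ and $m:=\exp(A)$, so that $\exp(G)=em$.

The Jennings series of $P$ consists of normal subgroups of $G$. We may take its
length to be $\ell=ce/p$, or $\ell=1$ if $P=1$. Put $K:=Mn=v(|G|)$. Then
$K\ln2\le ce\ln|P|$. Hence $d:=\lceil2c\,em\ln|G|\rceil$ satisfies the hypothesis
of Lemma \ref{cover}. Let $w$ be the function of Proposition \ref{norm} for the
normal subgroup $P^d$ of $G^d$.

For a character $\chi$ of $A$ put
$\epsilon_\chi:=|A|^{-1}\sum_{a\in A}\chi(a)^{-1}a$. These elements have sum $1$,
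and $a\epsilon_\chi=\chi(a)\epsilon_\chi$. As $p\nmid|A|$, we have
$w(\epsilon_\chi^{(i)})\ge0$. For each tuple
$\underline\chi=(\chi_1,\dots,\chi_d)$ choose $u_1,\dots,u_d$ as in Lemma
\ref{cover}, and put
\[
T_{\underline\chi}:=\frac1{|G|}\sum_{g\in G}\ \prod_{i=1}^d\big(1-u_ig^{(i)}\big)\epsilon_{\chi_i}^{(i)} .
\]
By \eqref{basic}, $T_{\underline\chi}\in\prod_i\epsilon^{(i)}_{\chi_i}+\RR_d$. So
the sum $T$ of all the $T_{\underline\chi}$ satisfies $1-T\in\RR_d$.

Write $g=xa$ with $x\in P$ and $a\in A$. The $i$th factor of the corresponding
product is
\[
\big(1-u_i\chi_i(a)x^{(i)}\big)\epsilon_{\chi_i}^{(i)} .
\]
The value of $w$ on this factor is at least $0$. It is at least $1$ when
$u_i\chi_i(a)=1$, which happens for more than $K$ indices $i$. Since
$v(1/|G|)=-K$, we conclude that $w(T)>0$. So $1-T$ is invertible, $1\in\RR_d$, and
$\beta(G)\le d$ by Proposition \ref{criterion}.

For the last statement take $c\le\log_2|G|$, and note that
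$\lceil 2y\ln2\rceil\le2y$ for $y\ge2$.
\end{proof}

Theorem \ref{commutator} and Proposition \ref{relative} have the following
consequence.

\begin{Corollary}\label{series}
Suppose $G$ has a subnormal series with $t$ non-trivial factors, each of which has
a commutator subgroup of prime power order. Then
\[
\beta(G)\le\big(2\exp(G)(\log_2|G|)^2\big)^t .
\]
\end{Corollary}

\begin{rem}
The condition $1\in\RR_d$ is the solvability of a system of linear equations with
rational coefficients. A rational solution has only finitely many denominators. So
for each $G$, the upper bounds of Theorems \ref{main} and \ref{commutator} also
hold in all but finitely many positive characteristics. We make no claim about the
remaining non-modular characteristics.
\end{rem}

\section{The $\sigma$-number for finite groups}\label{SecSigma}

We begin with the modular case. Elmer and Kohls proved their conjecture for
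$p$-nilpotent groups. In general it follows by looking at a single orbit.

\begin{proof}[Proof of Theorem \ref{modular}]
If $P$ is normal and $G/P$ is cyclic, then $\sigma(G)=|G|$ by
\cite[Theorem 1.3(b)]{EK}. Conversely suppose $\sigma(G)=N:=|G|$. Then there are a
$G$-module $V$ and a nonzero $y\in V$ at which all homogeneous invariants of
degrees $1,\dots,N-1$ vanish. For $x\in V^*$ the elementary symmetric functions in
the $g\cdot x$, $g\in G$, are invariants. Hence, with $X$ an indeterminate,
\[
\prod_{g\in G}\big(X-x(gy)\big)=X^N-x(y)^N ,
\]
where the constant term is determined by the root $x(y)$. In particular $x(y)=0$
implies $x(gy)=0$. So $gy=\chi(g)y$ for a character $\chi$ of $G$. Taking
$x(y)=1$, we get
\[
\prod_{g\in G}\big(X-\chi(g)\big)=X^N-1=\big(X^{N/|P|}-1\big)^{|P|}.
\]
The multiplicity of the root $1$ shows that $\ker(\chi)$ has order $|P|$. So
$P=\ker(\chi)$ is normal, and $G/P\cong\chi(G)$ is cyclic.
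\end{proof}

We return to characteristic zero. For abelian groups $\sigma(G)=\exp(G)$ by
\cite[Corollary 5.3]{CD13}. For all $p$-groups, Corollary \ref{polylog} gives
\[
\exp(G)\le\sigma(G)\le\exp(G)(\log_p|G|)^2 .
\]
The logarithmic factor cannot be dropped altogether.

\begin{Prop}
For each odd prime $p$ there is a group $G$ of order $p^p$ and exponent $p$ with
$\sigma(G)\ge p(p+1)/2>\frac12\exp(G)\log_p|G|$.
\end{Prop}

\begin{proof}
Let $V=\kk^p$ with coordinates $x_0,\dots,x_{p-1}$. Let $A$ be the group of
diagonal matrices of determinant $1$ whose entries are $p$th roots of unity. Let
$G$ be generated by $A$ and the cyclic shift of the coordinates. Then $|G|=p^p$.
The $p$th power of an element outside $A$ is the scalar given by the product of its
nonzero entries, so $G$ has exponent $p$.

Let $\zeta$ be a primitive $p$th root of unity, and choose $y\in V$ with
$y_i^p=\zeta^i-\zeta^{2i}$. Then $y\ne0$ and $y_0=0$. A monomial is $A$-invariant
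exactly when its exponents are all congruent modulo $p$. Such a monomial either
vanishes at $y$ or is a monomial in the $x_i^p$.

Let $f$ be a homogeneous invariant of positive degree with $f(y)\ne0$. It follows
that $\deg(f)=pj$ and $f(y)=h(y'-y'')$, where $h$ is a shift-invariant form of
degree $j$, $y'=(\zeta^i)_i$ and $y''=(\zeta^{2i})_i$. By shift invariance, the
binary form $h(sy'+ty'')$ involves only monomials $s^at^b$ with $a+b=j$ and
$p\mid a+2b$. As it is nonzero, $2j\ge p$, and so $\deg(f)\ge p(p+1)/2$.
\end{proof}

Our results suggest the following statement, which we cannot prove.

\begin{Conj}\label{conj}
There is an absolute constant $C$ such that, in characteristic zero,
$\beta(G)\le(\exp(G)\log_2|G|)^C$ for every non-trivial finite group $G$.
\end{Conj}

By Corollary \ref{series} this holds on any class of solvable groups for which $t$
is bounded. Our method does not apply to non-trivial perfect groups. It gives no
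uniform $C$ even for nilpotent groups, once the number of non-abelian Sylow
subgroups is allowed to grow.

The following examples illustrate Theorems \ref{main} and \ref{exact}.

\begin{eg}
Let $G$ be extraspecial of order $p^{2m+1}$, and of exponent $p$ if $p$ is odd. Its
centre $Z$ gives an $N_p$-series $G\supset Z\supset1$ of length $2$. So
\[
1+(2m+1)(p-1)\le\beta(G)\le1+(4m+1)(p-1).
\]
For the Heisenberg group this reads $3p-2\le\beta(G)\le5p-4$, in place of the
quadratic upper bound of \cite{Cz}.
\end{eg}

\begin{eg}
Let $G=Q_8^m$ be a direct power of the quaternion group. The same series, with
$Z\cong C_2^{\,m}$, gives $\beta(G)\le(m+1)+4m$. Since $\beta(Q_8)=6$ by
\cite{Schmid}, Proposition \ref{relative} gives the reverse inequality. Hence
$\beta(Q_8^m)=5m+1$.
\end{eg}

\begin{eg}
Let $G$ be the group of upper unitriangular $m\times m$ matrices over the field
with $p^f$ elements, where $m\ge2$. Its order is $p^{fm(m-1)/2}$. The subgroups
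$G_i$ of matrices whose first $i-1$ superdiagonals vanish form an $N_p$-series of
length $m-1$, with $|G_i/G_{i+1}|=p^{f(m-i)}$. Taking $Z=1$ we obtain
\[
1+(p-1)f\,\frac{m(m-1)}2\ \le\ \beta(G)\ \le\ 1+(p-1)f\,\frac{m(m-1)(2m-1)}6 .
\]
\end{eg}

\begin{eg}\label{many}
Let $E$ be the largest group of class at most $2$ on generators $x_1,\dots,x_a$
with $x_i^{p^2}=[x_i,x_j]^p=1$. It has exponent $p^2$, with
$E/E'\cong C_{p^2}^{\,a}$ and $E'\cong\bigwedge^2\mathbb F_p^a$. For each subspace
$W$ of codimension $b$ in $E'$, the group $G=E/W$ has order $p^{2a+b}$, and Theorem
\ref{exact} gives
\[
\beta(G)=1+a(p^2-1)+b(p-1).
\]
The commutator map of $G$ determines $W$ up to the action of
$\operatorname{GL}_a(\mathbb F_p)$. So there are at least
$p^{\,b(\binom a2-b)-a^2}$ isomorphism types of such groups. With
$a=\lfloor n/3\rfloor$ and $b=n-2a$, this determines the Noether number of at
least $p^{n^3/54-O(n^2)}$ groups of order $p^n$.
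\end{eg}

\end{document}
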